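\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\qnom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Explicit Cyclic Grassmannian Codes that Asymptotically Attain the Packing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blackburn and Etzion showed by a probabilistic argument that codes in the Grassmannian $\cG_q(n,k)$ approach the packing bound when $q$, $k$ and the distance are fixed. They asked for explicit constructions, for cyclic codes, and for results in which $k$ grows with $n$. We give two deterministic constructions of cyclic codes that approach the bound. The first works for every large $n$, prime or not, when $q$, $k$ and a distance less than $2k$ are fixed. It has a polynomial time decoder, and it also yields asymptotically optimal cyclic covering designs. The second works for fixed distance $2\delta+2$ and all $k=o(n/m)$, where $m>1$ is any divisor of $n$ that is coprime to $k-\delta$.
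\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{L}{et} $F$ be the field with $q^n$ elements, regarded as a vector space over $\F_q$. Its subspaces of dimension $k$, which we call \emph{$k$-subspaces}, form the \emph{Grassmannian} $\cG_q(n,k)$. Their number is the Gaussian coefficient $\qnom{n}{k}$, which lies between $q^{k(n-k)}$ and $4q^{k(n-k)}$. The distance between two subspaces is
\[
d_S(U,V)=\dim U+\dim V-2\dim(U\cap V),
\]
and an \emph{$(n,M,d,k)_q$ code} is a set of $M$ members of $\cG_q(n,k)$ at mutual distance at least $d$. Koetter and Kschischang~\cite{KoKs08} showed that these codes correct errors and erasures in random network coding.

Throughout the paper we write
\[
d=2\delta+2,\quad t=k-\delta,\quad \ell=\qnom{k}{t},\quad P=\frac{1}{\ell}\qnom{n}{t}.
\]
The distance condition says that no $t$-subspace lies in two codewords. Each codeword has $\ell$ such subspaces, so $M\leq P$. This is the \emph{packing bound}. A \emph{$q$-covering design} $\C_q(n,k,t)$ is a subset of $\cG_q(n,k)$ in which every $t$-subspace lies in some member. Such a design has at least $P$ members, which is the \emph{covering bound}.

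Fix a primitive element $\alpha$ of $F$. A set of subspaces is \emph{cyclic} if it is closed under multiplication by $\alpha$, and hence under the group $G=F^*/\F_q^*$. Many good codes with small parameters are cyclic~\cite{EtVa11,KoKu08}, including the first nontrivial $q$-analogs of Steiner systems~\cite{BEOVW}.

Blackburn and Etzion~\cite{BlEt12} used hypergraph matchings to prove that both bounds are asymptotically tight when $q$, $k$ and $\delta$ are fixed and $n\to\infty$. They posed the problems of finding such codes explicitly and of allowing $k$ to grow. They ended by asking whether cyclic codes approach the two bounds and, above all, whether explicit cyclic families do so.

Keevash, Sah and Sawhney~\cite{KSS} have since proved that the bounds are met exactly when $n$ is large in terms of $q$ and $k$ and satisfies the necessary divisibility conditions. Their proof is probabilistic, and it does not produce cyclic codes. The standard explicit codes are the lifted maximum rank distance (MRD) codes~\cite{SKK08} and their extensions~\cite{EtSi09}. For fixed $q$ and $\delta$ these reach a constant fraction of $P$; see~\cite{HeKu17}. Explicit cyclic codes have been obtained from subspace polynomials~\cite{BEGR} and from Sidon spaces~\cite{RRT}, mostly for $t=2$. The closest result to ours is due to Castello and Santonastaso~\cite{CaSa25}, who construct asymptotically optimal cyclic codes with $t=2$ for infinitely many integer values of $n/k$. We know of no earlier explicit family of cyclic codes with $t\geq2$ that approaches $P$ while $q$ and $\delta\geq 1$ stay fixed.

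Our first two theorems answer the question about cyclic codes for fixed parameters. In statements about algorithms, $q$ is fixed and $F$ is given by the minimal polynomial of $\alpha$.

\begin{theorem}
\label{thm:packing}
Fix $q$, $k$ and $\delta$ with $1\leq\delta\leq k-2$. For every sufficiently large $n$ there is a cyclic $(n,M,2\delta+2,k)_q$ code with
\[
M\geq\Bigl(1-O\bigl((\log n)^{-1/(\ell-1)}\bigr)\Bigr)P.
\]
A deterministic algorithm, polynomial in $n$, finds the codeword containing a given $t$-subspace or reports that there is none.
\end{theorem}

\begin{theorem}
\label{thm:covering}
Under the same hypotheses there is an explicit cyclic $q$-covering design $\C_q(n,k,t)$ of size at most
\[
\Bigl(1+O\bigl((\log n)^{-1/(\ell-1)}\bigr)\Bigr)P.
\]
\end{theorem}

The condition $\delta\leq k-2$ cannot be dropped. If $t=1$, a nonempty cyclic code covers every point exactly once, and so it exists only when $k$ divides $n$. When $k$ does not divide $n$, every orbit of $k$-subspaces has at least $(q^n-1)/(q^{k/2}-1)$ members, so cyclic covering designs also miss the bound.

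The algorithm in Theorem~\ref{thm:packing} decodes up to half the minimum distance. Indeed, a subspace within distance $\delta$ of a codeword has dimension at most $k+\delta$ and shares a $t$-subspace with that codeword, so only a bounded number of $t$-subspaces need to be tried.

When $F$ has a suitable subfield, a different construction allows $k$ to be far larger. Here no parameter need be fixed.

\begin{theorem}
\label{thm:growing}
Let $1\leq\delta\leq k-2$, and let $m\geq2$ be a divisor of $n$ that is coprime to $t$. Let $s$ be a positive integer with
\begin{equation}
\label{eq:room}
(k+s)(2s+\delta+2)\leq n/m.
\end{equation}
Then there is an explicit cyclic $(n,M,2\delta+2,k)_q$ code with
\[
M\geq(1-5q^{-s})P.
\]
A codeword can be recovered from any of its $t$-subspaces in deterministic time polynomial in $n$.
\end{theorem}

\begin{cor}
\label{cor:growing}
Fix $q$ and $\delta\geq1$, and let $n\to\infty$. Let $k=k(n)\geq\delta+2$, and let $m=m(n)\geq2$ be a divisor of $n$ coprime to $k-\delta$. If $k=o(n/m)$, there are explicit cyclic codes of size $(1-o(1))P$. If $k^2=o(n/m)$, there are explicit cyclic $q$-covering designs of size $(1+o(1))P$.
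\end{cor}

For example, take $q=2$ and distance $4$, with $n$ and $k\geq4$ even. Then cyclic codes approach the packing bound whenever $k=o(n)$. Taking $s=9$ shows that they exceed $0.99P$ for all $k\leq n/42-9$. Lifted MRD codes give about $0.58P$ when $k$ is large.

The paper is arranged as follows. Section~\ref{sec:fixed} proves Theorems~\ref{thm:packing} and~\ref{thm:covering}. Section~\ref{sec:growing}, which does not use the construction of Section~\ref{sec:fixed}, proves Theorem~\ref{thm:growing} and its corollary. Section~\ref{sec:open} describes what is left unsolved.

\section{Proofs for Fixed $k$}
\label{sec:fixed}

We first pass from codes to covering designs. The following is a cyclic version of one half of~\cite[Proposition~1]{BlEt12}.

\begin{proposition}
\label{prop:cover}
A cyclic $(n,M,2\delta+2,k)_q$ code with $M=(1-\varepsilon)P$ extends explicitly to a cyclic $q$-covering design $\C_q(n,k,t)$ of size at most $(1+q^t\ell\varepsilon)P$.
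\end{proposition}

\begin{IEEEproof}
For a $t$-subspace $T$, form $T^+$ by adjoining $1,\alpha,\alpha^2,\ldots$ in turn until the dimension is $k$. Exactly $\varepsilon\ell P$ of the $t$-subspaces lie in no codeword. For each such $T$ and each nonzero $a\in T$, add the $k$-subspace $a(a^{-1}T)^+$, which contains $T$. Replacing $(T,a)$ by $(gT,ga)$ multiplies this subspace by $g$, so the added family is cyclic.
\end{IEEEproof}

Our codewords will be spanned by the entries of vectors $Nx$, where $N$ is a $k\times t$ matrix over $F$ and $x\in F^t$. Subspaces of this form make up the template in~\cite{KSS}, where they are selected at random. We select them in a sequence of stages, as in R\"odl's nibble~\cite{Rod85}, but we use traces of rational functions in place of random choices. Character sums have served this purpose in design theory since the work of Wilson~\cite{Wil72}. The decoder simulates the stages locally, in the manner of~\cite{NgOn08}.

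We need the following form of Weil's bound; see~\cite{MoMo91}.

\begin{theorem}
\label{thm:weil}
Let $\psi$ be a nontrivial additive character of $F$. Let $f\in F(z)$ have at most $h$ poles on the projective line over $\overline F$, counted with multiplicity, and suppose that one of them is simple. Then
\[
\Bigl|\sum_z\psi(f(z))\Bigr|\leq2h|F|^{1/2},
\]
where $z$ runs over the elements of $F$ that are not poles.
\end{theorem}

For the rest of this section $q$, $k$ and $t\geq2$ are fixed, and implied constants may depend on them. Elements of $F^t$ are column vectors, and the \emph{density} of $S\subseteq F^t$ is $|S|/|F|^t$. Two vectors or matrices are \emph{proportional} if they are linearly dependent over $F$.

A \emph{fraction} is a function $ax/bx$ of $x\in F^t$, where $a$ and $b\neq0$ are row vectors over $F$. Its \emph{pole} is $b$, considered up to a scalar. Its \emph{digit} at $x$ is $\Tr_{F/\F_q}(ax/bx)$ if $bx\neq0$, and is $1$ otherwise. A list of fractions \emph{determines} a set $S$ if membership of $x$ in $S$ depends only on the digits of these fractions at $x$.

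\begin{lemma}
\label{lem:independent}
Let $S^{(1)},\ldots,S^{(r)}\subseteq F^t$ be determined by lists of fractions of total length $h\leq n/4$. Suppose that no pole occurs in two different lists. Then the density of $\bigcap_jS^{(j)}$ differs from the product of the densities by $O(q^{-n/5})$.
\end{lemma}

\begin{IEEEproof}
We may assume that no list is empty, so $r\leq h$. Let $\psi$ be the composition of the trace with a nontrivial additive character of $\F_q$. We ignore the points where a denominator vanishes, which changes each average below by $O(h/|F|)$.

Let $f$ be an $\F_q$-linear combination of the fractions. Collect terms with the same pole, so that $f=\sum_u a_ux/b_ux$ with no two $b_u$ proportional. If each $a_u$ is proportional to $b_u$, then $f$ is constant, and we call the combination \emph{trivial}.

Otherwise, suppose that $a_1$ is not proportional to $b_1$. Choose $v$ with $b_1v\neq0$, and write $x=x_0+zv$ with $b_1x_0=0$ and $z\in F$. For all but a proportion $h/|F|$ of the vectors $x_0$, we have $a_1x_0\neq0$ and $b_ux_0\neq0$ for all $u\neq1$. For these $x_0$, the function $f(x_0+zv)$ has a simple pole at $z=0$ and at most $h$ poles altogether. By Theorem~\ref{thm:weil}, the average of $\psi(f(x))$ is $O(hq^{-n/2})$.

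Now compare the joint distribution of all $h$ digits, for uniform $x$, with the product of the distributions given by the separate lists. A Fourier coefficient of the first distribution is the average of $\psi(f_1+\cdots+f_r)$, where $f_j$ is a combination from list $j$. The corresponding coefficient of the second is the product of the averages of the $\psi(f_j)$. If every $f_j$ is trivial, these agree up to $O(rh/|F|)$. If some $f_j$ is nontrivial, then so is the sum, because the lists share no pole. Both coefficients are then $O(hq^{-n/2})$.

By Fourier inversion, the two distributions differ by $O(n^2q^{-n/2})$ at each of the $q^h\leq q^{n/4}$ digit strings. The lemma follows.
\end{IEEEproof}

We now describe the code. Let $\Omega$ be the set of $t\times k$ matrices of rank $t$ over $\F_q$, so that $|\Omega|=\ell\,|\GL_t(q)|$. For $u\in F^k$, let $\langle u\rangle$ be the $\F_q$-span of its entries. If $\dim\langle u\rangle=k$, then the vectors $Bu$ with $B\in\Omega$ are the ordered bases of the $t$-subspaces of $\langle u\rangle$.

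Stage $i$ of the construction uses one fraction $a_ix/b_ix$ and one $k\times t$ matrix $N_i$ over $F$ such that $BN_i$ is invertible for all $B\in\Omega$. Put
\[
\cM_i=\{(B'N_i)^{-1}BN_i : B,B'\in\Omega,\ B'\notin\F_qB\}.
\]
We say that $x$ is \emph{marked} at stage $i$ if the digit of $a_ix/b_ix$ at $x$ is $0$. It is \emph{isolated} if it is marked and no vector $Ex$ with $E\in\cM_i$ is marked. Starting with $S_0=F^t$, define
\begin{align}
X_i&=\{x\text{ isolated at stage }i:\nonumber\\
&\qquad\qquad BN_ix\in S_{i-1}\text{ for all }B\in\Omega\},\label{eq:X}\\
S_i&=S_{i-1}\setminus\{BN_ix: B\in\Omega,\ x\in X_i\}.\label{eq:S}
\end{align}
Thus $S_i$ records the bases that are still uncovered. By induction, $X_i$ and $S_i$ are closed under multiplication by $F^*$, and $S_i$ is closed under $\GL_t(q)$. After $R$ stages we take
\[
\C=\{\langle N_ix\rangle: i\leq R,\ x\in X_i,\ \dim\langle N_ix\rangle=k\}.
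\]
Let $\rho_i$ be the density of $S_i$.

\begin{lemma}
\label{lem:code}
The set $\C$ is a cyclic code of distance at least $2\delta+2$, and $|\C|\geq(1-\rho_R-O(Rq^{-n}))P$. Moreover,
\begin{equation}
\label{eq:drop}
\rho_{i-1}-\rho_i=\frac{|\Omega|}{q-1}\cdot\frac{|X_i|}{|F|^t}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The set $\C$ is cyclic because each $X_i$ is closed under $F^*$. Suppose that
\[
BN_ix=B'N_jx',\qquad x\in X_i,\ x'\in X_j,\ i\leq j.
\]
The left side is not in $S_i$ and the right side is in $S_{j-1}$, so $i=j$. Since $x$ is isolated and $x'$ is marked, we have $B'=cB$ for some $c\in\F_q^*$, and then $x'=c^{-1}x$.

It follows that codewords sharing a $t$-subspace are equal, and that each codeword arises from exactly $q-1$ pairs $(i,x)$. It also follows that $(B,x)\mapsto BN_ix$ is a $(q-1)$-to-one map from $\Omega\times X_i$ onto $S_{i-1}\setminus S_i$. This gives~\eqref{eq:drop}.

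If $\dim\langle N_ix\rangle<k$, then $cN_ix=0$ for a nonzero row vector $c$ over $\F_q$. Here $cN_i\neq0$, since $c$ is a row of a matrix in $\Omega$. So at most $q^k|F|^{t-1}$ vectors are lost in this way at each stage. Summing~\eqref{eq:drop} gives
\[
|\C|\geq(1-\rho_R)\frac{|F|^t}{|\Omega|}-Rq^k|F|^{t-1}.
\]
Finally $|F|^t/|\Omega|\geq P$, since $\qnom{n}{t}\,|\GL_t(q)|\leq|F|^t$.
\end{IEEEproof}

It remains to choose the stages so that the conditions in~\eqref{eq:X} are nearly independent. Call a row vector over $F$ \emph{full} if its entries are linearly independent over $\F_q$. In the next lemma $\cM$ is defined from $N$ as above, and $\cM^+=\cM\cup\{I\}$.

\begin{lemma}
\label{lem:choice}
Let $n$ be large, and let $\Pi$ be a set of at most $n$ full row vectors of length $t$. In deterministic polynomial time one can find a $k\times t$ matrix $N$ and a row vector $b$ such that the following hold for all $B,B'\in\Omega$, all $\beta,\beta'\in\Pi$ and all $E,E'\in\cM^+$.
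\begin{enumerate}
\item $BN$ is invertible.
\item No member of $\cM$ is a scalar matrix.
\item If $B$ and $B'$ have different row spaces, then $\beta BN$ and $\beta'B'N$ are not proportional.
\item $\beta BN(B'N)^{-1}$ is full.
\item $bE$ is not proportional to $\beta BN$, and it is proportional to $bE'$ only if $E$ is proportional to $E'$.
\item $bE(B'N)^{-1}$ is full.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We show that each instance of 1)--4) is implied by the nonvanishing of a nonzero polynomial of bounded degree in the entries of $N$. For 1), take the determinant.

For 2), we need $BN$ and $B'N$ not to be proportional when $B'\notin\F_qB$. Let $n_1,n_2$ be the first two columns of $N$, and let $B_u$ denote row $u$ of $B$. It is enough that one of the polynomials
\[
(B_un_1)(B'_vn_2)-(B'_un_1)(B_vn_2)
\]
does not vanish. If they were all identically zero, we would have $B_u\otimes B'_v=B'_u\otimes B_v$ for all $u,v$, and hence $B'\in\F_qB$.

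For 3) and 4), note that the vectors of $\F_q^k$ annihilated by $\beta B$ are exactly those annihilated by $B$, because $\beta$ is full. Hence, if $B$ and $B'$ have different row spaces, then $\beta B$ is not in the $F$-span of the rows of $B'$. In particular, $\beta B$ and $\beta'B'$ are independent. As $t\geq2$, their products with some $N$ are independent, so a $2\times2$ minor gives the polynomial for 3).

For 4), use the polynomials $\beta BN\operatorname{adj}(B'N)c$, where $c\in\F_q^t\setminus\{0\}$. To see that these are nonzero, restrict to matrices with $B'N=I$. If the row spaces of $B$ and $B'$ differ, then $\beta BN$ takes every value on these matrices, by the previous paragraph. If they are equal, then $B=DB'$ with $D\in\GL_t(q)$, and $\beta BN=\beta D$ is full.

The product of all these polynomials is nonzero and has degree at most some $\Delta=O(n^2)$. It therefore has a nonzero value at a matrix with entries in $\{1,\alpha,\ldots,\alpha^\Delta\}$. There are $n^{O(1)}$ such matrices, and we take the first one satisfying 1)--4).

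With $N$ fixed, conditions 5) and 6) follow from the nonvanishing of $O(n)$ nonzero polynomials in $b$ of degree at most $2$. Here we use $t\geq2$, the invertibility of the matrices, and the fact that only a scalar matrix has every nonzero vector as an eigenvector. The same search finds $b$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:packing}]
Let $C=3|\Omega|^3$ and $R=\lfloor\log(n/4)/\log C\rfloor$. We choose the stages so that $S_i$ is determined by a list of $h_i\leq C^i$ fractions, all with full poles. For $S_0$ we use the empty list.

At stage $i$, apply Lemma~\ref{lem:choice} to the poles of the list for $S_{i-1}$. This gives $N_i$ and $b_i$. Let $a_i$ be the first unit vector, which is not proportional to $b_i$ or else is replaced by the second.

The isolated vectors are determined by the fractions $a_iEx/b_iEx$ with $E\in\cM_i^+$. Proportional matrices give the same digit, and we keep one from each class. By 2), the class of $I$ contains no member of $\cM_i$. By 5), the fractions kept have distinct poles. Each of them has digit $0$ on a set of density $1/q+O(q^{-n})$. By Lemma~\ref{lem:independent}, the density of the isolated vectors is at least
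\[
q^{-1}(1-q^{-1})^{|\Omega|^2}-o(1).
\]
For large $n$ this exceeds a positive constant $2\pi$, independent of $i$.

Since $S_{i-1}$ is closed under $\GL_t(q)$, the condition in~\eqref{eq:X} need only be checked for one matrix $B$ with each of the $\ell$ possible row spaces. For each such $B$, the set $\{x:BN_ix\in S_{i-1}\}$ has density $\rho_{i-1}$. It is determined by $h_{i-1}$ fractions, whose poles have the form $\beta BN_i$. By 3) and 5), these $\ell$ lists share no pole with each other or with the list for the isolated vectors. Their total length, including that list, is at most $|\Omega|^2+\ell h_{i-1}\leq n/4$. Lemma~\ref{lem:independent} and~\eqref{eq:drop} now give
\begin{equation}
\label{eq:recursion}
\rho_i\leq\rho_{i-1}-2\pi\rho_{i-1}^{\ell}+O(q^{-n/5}).
\end{equation}

By~\eqref{eq:S}, a vector $y$ is in $S_i$ exactly when $y\in S_{i-1}$ and $(B'N_i)^{-1}y\notin X_i$ for all $B'\in\Omega$. This gives a list for $S_i$ of length
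\[
h_i\leq h_{i-1}+|\Omega|\bigl(|\Omega|^2+\ell h_{i-1}\bigr)\leq C^i.
\]
Its new poles are full by 4) and 6), which completes the induction.

If $\rho_R\leq1/n$, the bound on $M$ follows from Lemma~\ref{lem:code}. Otherwise the error term in~\eqref{eq:recursion} is negligible at every stage, and $\rho_i\leq\rho_{i-1}(1-\pi\rho_{i-1}^{\ell-1})$. Hence
\[
\rho_i^{1-\ell}\geq\rho_{i-1}^{1-\ell}+(\ell-1)\pi.
\]
So $\rho_R=O(R^{-1/(\ell-1)})$, and Lemma~\ref{lem:code} again gives the bound.

All the stages can be computed in polynomial time. Following the recursion~\eqref{eq:X}--\eqref{eq:S}, membership in $X_i$ or $S_i$ is decided by evaluating at most $C^i\leq n$ digits. Given a $t$-subspace with basis $y$, we test whether $x=(BN_i)^{-1}y$ lies in $X_i$, for each $i\leq R$ and $B\in\Omega$. If it does and $\dim\langle N_ix\rangle=k$, then $\langle N_ix\rangle$ is the required codeword. If no test succeeds, there is no such codeword.
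\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:covering}]
Apply Proposition~\ref{prop:cover} to the code of Theorem~\ref{thm:packing}.
\end{IEEEproof}

\section{The Case of Growing $k$}
\label{sec:growing}

When $k$ is large, a codeword has exponentially many $t$-subspaces, and we cannot afford to test them independently as in~\eqref{eq:X}. Instead we assign almost every $t$-subspace to one of a family of large subspaces that $G$ permutes freely. We then place a code, which need not be cyclic, in each of the large subspaces.

We begin with this inner code. It uses the interpolation property behind the MRD codes of Delsarte~\cite{Del78} and Gabidulin~\cite{Gab85}. If $K$ is a finite extension of $\F_q$ and $\bar T$ is a $t$-subspace of $K$, then every $\F_q$-linear map $\bar T\to K$ is the restriction of exactly one polynomial
\begin{equation}
\label{eq:linearized}
f(z)=\sum_{i=0}^{t-1}c_iz^{q^i},\qquad c_i\in K.
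\end{equation}
A lifted MRD code~\cite{SKK08} consists of graphs of such polynomials over one fixed $k$-dimensional domain. We let the polynomials choose their own domain.

\begin{lemma}
\label{lem:inner}
Let $s\geq1$ and $\delta\geq1$. In a space $Y$ with a given basis and of dimension at least $(k+s)(2s+2)$, there is an explicit code of $k$-subspaces, of distance at least $2\delta+2$, that covers all but a proportion $q^{-s}$ of the $t$-subspaces. A codeword can be recovered from any of its $t$-subspaces in polynomial time.
\end{lemma}

\begin{IEEEproof}
Put $r=k+s$ and write
\[
Y=X\oplus W_1\oplus\cdots\oplus W_{2s+1},
\]
where the last summand has dimension at least $r$ and the others have dimension $r$. We use two field structures. First, embed $X$ in a field $K$ of degree $r+1$, and identify each $W_j$ with $j\leq2s$ with the kernel of $\Tr_{K/\F_q}$. Second, for each $j\leq2s+1$, identify $W_j$ with a field $K_j$ of degree $\dim W_j$, and embed $X$ in $K_j$.

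All but a proportion $q^{t-r}=q^{-s-\delta}$ of the $t$-subspaces $T$ project injectively to $X$. Such a $T$ is the graph of linear maps $\phi_j:\bar T\to W_j$ on a $t$-subspace $\bar T$ of $X$. Let $f_j$ and $f_j'$ be the polynomials~\eqref{eq:linearized} that interpolate $\phi_j$ over $K$ and $K_j$ respectively. For $j\leq2s$, define a linear form on $X$ by
\[
\eta_j(z)=\Tr_{K/\F_q}(f_j(z)).
\]
It lies in the annihilator $\bar T^\perp$, which has dimension $s+\delta$.

Suppose that $\eta_1,\ldots,\eta_J$ span a space of dimension $s$ for some $J\leq2s$, and take the least such $J$. Their common kernel $\bar U$ has dimension $k$ and contains $\bar T$. For $j\leq J$ we have $f_j(\bar U)\subseteq W_j$. Define $U(T)$ to be the graph over $\bar U$ of
\[
(f_1,\ldots,f_J,f'_{J+1},\ldots,f'_{2s+1}).
\]
This is a $k$-subspace containing $T$.

Let $T'$ be any $t$-subspace of $U(T)$. By uniqueness of interpolation, $T'$ produces the same $f_1,\ldots,f_J$. It therefore produces the same $\eta_1,\ldots,\eta_J$, the same $J$ and the same $\bar U$. It also produces the same $f'_j$ for $j>J$. Thus $U(T')=U(T)$, and the subspaces $U(T)$ form a code of the required distance.

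We bound the probability that $J$ does not exist. Fix $\bar T$ and choose the $\phi_j$ uniformly and independently. The map $f\mapsto(\Tr\circ f)|_X$ takes the polynomials~\eqref{eq:linearized} linearly onto the dual of $X$, as one sees from the polynomials $c_0z$. Those polynomials that map $\bar T$ into $W_j$ form the preimage of $\bar T^\perp$. So the $\eta_j$ are independent and uniform in $\bar T^\perp$. If $J$ does not exist, they all vanish on some $(\delta+1)$-subspace of $X/\bar T$. This has probability at most
\[
\qnom{s+\delta}{\delta+1}q^{-2s(\delta+1)}\leq4q^{-(\delta+1)(s+1)}\leq q^{-2s}.
\]
The uncovered proportion is at most $q^{-s-\delta}+q^{-2s}\leq q^{-s}$.

The fields can be constructed in deterministic polynomial time~\cite{Sho90}, and $U(T)$ is then found by linear algebra.
\end{IEEEproof}

From now on we assume the hypotheses of Theorem~\ref{thm:growing}. Put $\kappa=n/m$ and $Q=q^\kappa$, and let $L$ be the subfield of $F$ of order $Q$. By~\eqref{eq:room},
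\begin{equation}
\label{eq:kappa}
\kappa\geq k\delta+4k+5s.
\end{equation}
Let $\Phi$ be an $\F_q$-linear map from a space $Y$ to an $L$-vector space. The \emph{defect} of a $t$-subspace $T$ of $Y$ is $t$ minus the dimension of the $L$-span of $\Phi(T)$.

\begin{lemma}
\label{lem:defect}
(a) If the $L$-span of $\Phi(Y)$ has dimension $t$, then at least a quarter of the $t$-subspaces of $Y$ have defect $0$.

(b) Let $Y=L^b$. Let $e_1,\ldots,e_b$ be nonnegative integers, any two differing by at most $1$, with $\sum_c(e_c+1)=t+j$ and $j\geq1$. Let $\Phi(y)\in L^{t+j}$ list the elements $y_c^{q^a}$ for $1\leq c\leq b$ and $0\leq a\leq e_c$. Then the proportion of $t$-subspaces with positive defect is at most $4Q^{-j-1}$.

(c) In the setting of (b), consider pairs $(H,T)$ in which $H$ is a $t$-dimensional $L$-subspace of $L^{t+j}$, and $T$ has defect $1$ and satisfies $\Phi(T)\subseteq H$. The number of these pairs is at most $8/Q$ times the number of $t$-subspaces of $Y$.
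\end{lemma}

\begin{IEEEproof}
(a) Choose $t$ vectors of $Y$ at random, one at a time. The preimage in $Y$ of an $L$-subspace of codimension $i$ in the span of $\Phi(Y)$ has $\F_q$-codimension at least $i$. So the $t$ images are $L$-independent with probability at least $\prod_{i\geq1}(1-q^{-i})>1/4$.

(b) Choose $y_1,\ldots,y_t\in Y$ at random. They are $\F_q$-independent with probability at least $1/2$. For nonzero $h\in L^t$, the relation $\sum_uh_u\Phi(y_u)=0$ says that, for each $c$, the vector $(y_{1c},\ldots,y_{tc})$ is orthogonal to
\[
h,\ h^{q^{-1}},\ \ldots,\ h^{q^{-e_c}}.
\]
Let the entries of $h$ span a space of dimension $\nu$ over $\F_q$. By the Moore determinant, any $\nu$ consecutive conjugates of $h$ are independent, and their span has a basis in $\F_q^t$.

If $\nu\leq\min_ce_c+1$, the relation therefore forces $y_1,\ldots,y_t$ to be $\F_q$-dependent. Otherwise $\nu\geq e_c+1$ for every $c$, and the relation has probability $Q^{-t-j}$. There are at most $2Q^{t-1}$ vectors $h$ up to scalars, and (b) follows.

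(c) A subspace of $L^{t+j}$ of dimension $t-1$ lies in at most $2Q^j$ subspaces of dimension $t$. Now use (b).
\end{IEEEproof}

The next proposition supplies the large subspaces. The map $\gamma$ in it selects a representative from each of their orbits.

\begin{proposition}
\label{prop:sectors}
There is a cyclic family $\cY$ of subspaces of $F$, each of dimension at least $\kappa$, and a map $\gamma:\cY\to G$ with $\gamma(gY)=g\gamma(Y)$. Each $Y\in\cY$ carries an $\F_q$-linear map $\Phi_Y$ whose image spans a $t$-dimensional $L$-space, and the resulting defects have the following properties.
\begin{enumerate}
\item The defect of $gT$ in $gY$ equals the defect of $T$ in $Y$.
\item Every $t$-subspace of $F$ has defect $0$ in at most one member of $\cY$. All but a proportion $4tq^t/Q$ have defect $0$ in some member.
\item There are at most $(32/Q)\qnom{n}{t}$ pairs $(Y,T)$ such that $T$ has defect $1$ in $Y$.
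\end{enumerate}
If $T$ has defect $0$ in $Y$, then $Y$ and $\gamma(Y)$ can be computed from $T$ in polynomial time.
\end{proposition}

\begin{IEEEproof}
Since $m\geq2$ is coprime to $t$, it does not divide $t$.

\emph{Case 1: $m<t$.} Put $e=\lfloor t/m\rfloor\geq1$ and $j=m(e+1)-t$, so that $1\leq j\leq m-1$. Define
\[
\Phi:F\to F^{e+1},\qquad\Phi(x)=(x,x^q,\ldots,x^{q^e}).
\]
The target has dimension $t+j$ over $L$. Take an $L$-basis of $F$, and use its $q^a$-th power as a basis in coordinate $a$. Then $\Phi$ has the form in Lemma~\ref{lem:defect}(b), with every $e_c=e$. Multiplication by $g$ corresponds to the invertible $L$-linear map $\operatorname{diag}(g,g^q,\ldots,g^{q^e})$, so it preserves defects.

The $t+j$ integers $a+\kappa b$, with $0\leq a\leq e$ and $0\leq b<m$, are distinct and less than $n$. They include $0$ and $1$. Fix a set $I$ of $t-1$ others. For a basis $x_1,\ldots,x_t$ of $T$ and $i\in\{0,1\}$, put
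\[
\Delta_i=\det\bigl(x_u^{q^v}\bigr)_{1\leq u\leq t,\ v\in\{i\}\cup I}.
\]
Call $T$ \emph{usable} if $\Delta_0\Delta_1\neq0$, and in that case put $w=\Delta_1/\Delta_0$.

Each map $x\mapsto x^{q^{a+\kappa b}}$ is $\Phi$ followed by an $L$-linear map to $F$. So a usable $T$ has defect $0$. Let $H$ be the $L$-span of $\Phi(T)$. If $\Phi(T')$ also spans $H$, then passing from $T$ to $T'$ multiplies $\Delta_0$ and $\Delta_1$ by the same element of $L^*$. Hence usability and $w$ depend only on $H$.

Let $\cY$ consist of the spaces $Y=\Phi^{-1}(H)$ arising from usable subspaces, and let $\Phi_Y$ be the restriction of $\Phi$. Then $\dim Y\geq n-j\kappa\geq\kappa$. Also, $Y$ determines $H$, and a subspace of defect $0$ in $Y$ determines $Y$. Replacing $Y$ by $gY$ multiplies $w$ by $g^{q-1}$. The map $g\mapsto g^{q-1}$ embeds $G$ in $F^*$ with index $q-1$, so there is a unique $\gamma(Y)\in G$ with
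\[
w/\gamma(Y)^{q-1}\in\{1,\alpha,\ldots,\alpha^{q-2}\}.
\]
It satisfies $\gamma(gY)=g\gamma(Y)$.

Distinct automorphisms of $F$ are linearly independent, so $\Delta_i$ is not identically zero. As a function of the $L$-coordinates of $x_1,\ldots,x_t$, it is a polynomial of degree at most $tq^e$. By the Schwartz--Zippel lemma it vanishes on at most a proportion $tq^e/Q$ of all $t$-tuples. At least half of the $t$-tuples are $\F_q$-independent, so at most a proportion $4tq^e/Q$ of the $t$-subspaces are not usable. This proves 2), and 3) follows from Lemma~\ref{lem:defect}(c).

\emph{Case 2: $m>t$.} Let $Z$ be a $t$-dimensional $L$-subspace of $F$, with basis $z_1,\ldots,z_t$. The Moore determinant $\det(z_u^{Q^{v-1}})_{1\leq u,v\leq t}$ is nonzero, and its class in $F^*/L^*$ depends only on $Z$. Replacing $Z$ by $gZ$ multiplies this class by $g^{(Q^t-1)/(Q-1)}$. Since $\gcd(m,t)=1$, the exponent is coprime to the order of $F^*/L^*$. Taking the corresponding root gives a class $\zeta(Z)\in F^*/L^*$ with $\zeta(gZ)=g\zeta(Z)$.

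Fix an $L$-basis of $F$, and represent $\zeta(Z)$ by the element $v_Z$ whose first nonzero coordinate is $1$. The space $v_Z^{-1}Z$ depends only on the orbit of $Z$. Its reduced echelon basis, multiplied by $v_Z$, identifies $Z$ with $L^t$. In these coordinates, multiplication by $g$ from $Z$ to $gZ$ is multiplication by the scalar $c=gv_Z/v_{gZ}\in L^*$.

For an $L$-linear form $\theta$ on $Z=L^t$, put
\[
Y(Z,\theta)=\{y\in Z:\theta(y)=y_1^q\}.
\]
Its dimension over $\F_q$ is at least $(t-1)\kappa\geq\kappa$. Let $\cY$ consist of the spaces $Y(Z,\theta)$ whose $L$-span is $Z$, and let $\Phi_Y$ be the inclusion in $Z$. Such a space determines $Z$ and $\theta$, and $\theta\neq0$.

If a basis of $T$ is $L$-independent, then it determines $Z$ and the values of $\theta$ on a basis of $Z$. So $T$ lies in exactly one member of $\cY$. By Lemma~\ref{lem:defect}(b), with $b=m$ and every $e_c=0$, this applies to all but a proportion $4Q^{-2}$ of the $t$-subspaces. This proves 2).

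We have $gY(Z,\theta)=Y(gZ,c^{q-1}\theta)$, so $\cY$ is cyclic and 1) holds. Let $w$ be the first nonzero coefficient of $\theta$. Fix coset representatives for the $(q-1)$-th powers in $L^*$, and choose $u\in L^*/\F_q^*$ so that $w/u^{q-1}$ is one of them. Then $\gamma(Y)=v_Zu$ satisfies $\gamma(gY)=g\gamma(Y)$.

For 3), fix $Z$ and apply Lemma~\ref{lem:defect}(c) to the map $y\mapsto(y,y_1^q)$. This map sends $Y(Z,\theta)$ into the graph of $\theta$, and on $Y(Z,\theta)$ it gives the same defects as $\Phi_Y$. So $Z$ contributes at most $8/Q$ times its number of $t$-subspaces. By Lemma~\ref{lem:defect}(a), at least a quarter of these subspaces span $Z$ over $L$. Hence the sum of their numbers over all $Z$ is at most $4\qnom{n}{t}$, and 3) follows.

In both cases the computation uses linear algebra and exponentiation in $F$. In particular, a root of $z^{q-1}=w'$ is found by solving the $\F_q$-linear equation $z^q=w'z$.
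\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:growing}]
For $Y\in\cY$, the space $\gamma(Y)^{-1}Y$ depends only on the orbit of $Y$. Give it its reduced echelon basis over $\F_q$. By~\eqref{eq:room} we may construct in it the code of Lemma~\ref{lem:inner}. Multiplying by $\gamma(Y)$ gives a code $\C_Y$ in $Y$, with $\C_{gY}=g\C_Y$.

From each $\C_Y$, keep the codewords whose $t$-subspaces all have defect $0$ in $Y$. Let $\C$ be the set of all codewords kept. It is cyclic by Proposition~\ref{prop:sectors}. If two of its members share a $t$-subspace, then they come from the same $Y$, and so they are equal. Any $t$-subspace of a codeword determines $Y$, then $\gamma(Y)$, and then the codeword, in polynomial time.

A $t$-subspace $T$ can be uncovered for three reasons.

First, it may have defect $0$ in no member of $\cY$. This accounts for a proportion at most $4tq^t/Q$.

Second, it may have defect $0$ in $Y$ but lie in no member of $\C_Y$. By Lemmas~\ref{lem:inner} and~\ref{lem:defect}(a), this happens to at most a proportion $4q^{-s}$ of the subspaces of defect $0$ in each $Y$.

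Third, it may have defect $0$ in $Y$ and lie in a codeword $U\in\C_Y$ that was not kept. Any two $t$-subspaces of $U$ are joined by a sequence of $t$-subspaces of $U$ in which consecutive terms meet in dimension $t-1$. The defect changes by at most $1$ at each step, so $U$ has a $t$-subspace of defect exactly $1$. Different members of $\C_Y$ have no common $t$-subspace. Hence there are at most $(32/Q)\qnom{n}{t}$ such pairs $(Y,U)$, and they account for a proportion at most $32\ell/Q$.

Since $\ell\leq4q^{t\delta}$ and $k\geq3$, inequality~\eqref{eq:kappa} gives
\[
\frac{4tq^t}{Q}+4q^{-s}+\frac{32\ell}{Q}\leq5q^{-s}.
\]
Therefore $|\C|\geq(1-5q^{-s})P$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:growing}]
If $k=o(\kappa)$, take $s=\lfloor(\kappa/k)^{1/3}\rfloor$. Then $s\to\infty$, and the left side of~\eqref{eq:room} is $O(ks^2)=o(\kappa)$.

If $k^2=o(\kappa)$, take $s=\lfloor\sqrt{\kappa}/3\rfloor$. Then $k=o(s)$, and~\eqref{eq:room} holds for large $n$. Proposition~\ref{prop:cover} gives a cyclic covering design of size at most $(1+20q^{t(\delta+1)-s})P=(1+o(1))P$.
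\end{IEEEproof}

\section{Comments and Research Directions}
\label{sec:open}

For the trace form on $F$ we have $(gU)^\perp=g^{-1}U^\perp$. Taking orthogonal complements therefore turns each of our codes into a cyclic code in $\cG_q(n,n-k)$ with the same size and distance. In particular, explicit cyclic codes are asymptotically optimal when $q$, $n-k$ and $\delta\leq n-k-2$ are fixed.

For growing $k$ our answer is incomplete in two ways. First, Theorem~\ref{thm:growing} needs a subfield. Its proof also works for any divisor $m<t$ of $n$ that does not divide $t$, but it says nothing when $n$ is prime. Do cyclic codes of prime length approach the packing bound when $k$ is a power of $n$? Second, when $k/n$ is a small positive constant, the theorem gives a ratio close to $1$ but not one tending to $1$. When $k$ is near $n/2$ it gives nothing. We do not know whether the packing bound is asymptotically tight there, even for codes that are not cyclic.

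The error term in Theorem~\ref{thm:packing} decreases slowly, and the implied constants are large, so the theorem does not improve tables of short codes. The probabilistic codes of~\cite{BlEt12} miss the bound by a proportion that is exponentially small in $n$. It would be interesting to match this with explicit cyclic codes of every length.

Finally, there are two algorithmic questions. The codes of Theorem~\ref{thm:growing} are defined by a condition on all $t$-subspaces of a codeword, and we have not shown that membership can be tested in polynomial time. For neither construction have we given an efficient way to number the codewords consecutively.

\end{document}
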